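\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\bH{{\mathbf H}}
\def\cO{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\PSp{\mathrm{PSp}}
\def\Ad{\mathrm{Ad}}
\def\M{\mathrm{M}}
\def\vol{\mathrm{vol}}
\def\diag{\mathrm{diag}}
\def\nm{{\triangleleft}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\title[Torsion-free subgroups of arithmetic lattices]
{Torsion-free subgroups of arithmetic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns the size of the index in Selberg's lemma.
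Throughout, $G$ is a connected semisimple linear Lie group without compact
factors, $\Gamma$ is an irreducible arithmetic lattice in $G$, and
$\lambda(\Gamma)=\log(3+\vol(G/\Gamma))$.
Write $i(\Gamma)$ for the least index of a torsion-free subgroup of $\Gamma$,
and $i^\nm(\Gamma)$ for the least index of a torsion-free normal subgroup.
Let $\sigma(G)$ be the infimum of the $A>0$ such that
$i(\Gamma)\ll\lambda(\Gamma)^A$ for all $\Gamma$, and define $\sigma^\nm(G)$
from $i^\nm$ in the same way.

Gelander and Slutsky \cite{GS} proved that $\sigma^\nm(G)\le 2\dim G$ under
the generalized Riemann hypothesis (GRH). They asked whether a smaller index
can be reached if the subgroup is not required to be normal. We show that it
can, and that the saving is roughly a square root. The answer involves
two constants which do not depend on $G$. The first is the supremum $\Theta$
of the real parts of the zeros of all Dedekind zeta functions. The second is
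the infimum $\alpha$ of the $A$ such that every totally real field has a prime
ideal of norm $\ll(\log 3D)^A$, where $D$ is its discriminant. One has
$1\le\alpha\le 1/(1-\Theta)$.

Part \ref{upperpart} contains the upper bounds. Let $r$ be the rank, and $N$
the number of positive roots, of a simple factor of the complexified Lie
algebra of $G$. Theorem \ref{thetathm} gives
$$\sigma(G)\le \frac{N}{1-\Theta}+\frac r2 .$$
Under GRH this is less than $\dim G$, so the exponent of \cite{GS} is more
than halved. When $G$ is absolutely simple, Theorem \ref{alphathm} gives
$$\sigma(G)\le \alpha\,\frac{\dim G+r}{2}.$$

Part \ref{lowerpart} contains the lower bounds. Suppose $G$ is absolutely
simple, has real rank at least $2$, and is not of type $A$, $D_4$, or $E_6$.
In Theorem \ref{normalthm} we find the exact exponent for normal subgroups:
$$\sigma^\nm(G)=\alpha\dim G.$$
In Theorem \ref{spthm} we prove that for $m\ge 2$,
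$$m^2\alpha\le\sigma(\Sp_{2m}(\R))\le(m^2+m)\alpha .$$
Since $\dim\Sp_{2m}(\R)=2m^2+m$, the square root is asymptotically best possible.

These four theorems are unconditional, with $\infty$ allowed as a value.
To conclude that $\sigma(G)<\sigma^\nm(G)$ (Corollary \ref{answer}) one
needs $\alpha<\infty$. This holds under GRH. It holds without GRH by
Corollary 19.2 of the recent preprint \cite{Liu} of Liu, which gives
$\Theta<1$ (see \cite{OAI} for Dirichlet $L$-functions). We use \cite{Liu}
for nothing else. We do not determine the value of $\alpha$.

For non-uniform lattices the index is bounded in terms of $G$, by Lemma 13.1
of \cite{Gelander}. For non-arithmetic lattices it need not be bounded in
terms of the covolume; see Jones and Reid \cite{JR}. Without GRH, \cite{GS}
bounds $i^\nm(\Gamma)$ by a power of the covolume, and its method gives a
power of $\lambda(\Gamma)$ as soon as $\Theta<1$. The lower bound in
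\cite{GS} is $\lambda(\Gamma)/\log\lambda(\Gamma)$, for orthogonal groups,
and comes from elements of large order. Ours come from elements of order $2$
and $3$ over fields with no small primes. The fact that unipotent reduction
can replace trivial reduction in Minkowski's lemma is familiar from the groups
$\Gamma_1(n)$, and was studied by Silverberg and Zarhin \cite{SZ}.
Choosing an auxiliary prime so as to control the order of a finite reductive
group is Minkowski's device; see Serre \cite{Serre}.

\section{Notation and definitions}

If $k$ is a number field, let $d$ denote its degree and $D_k$ the absolute
value of its discriminant. Let $\lambda(k)=\log(3D_k)$. Minkowski's
discriminant bound gives $d\ll\lambda(k)$. For a finite place $v$, let $\cO_v$
be the ring of integers of $k_v$ and let $q_v$ be the norm of $v$. Let $q(k)$
be the least of the $q_v$. Thus $\alpha$ is the infimum of the $A$ for which
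$q(k)\ll\lambda(k)^A$ for all totally real $k$. We write $\zeta_w$ for a
primitive $w$-th root of unity and $\Phi_w$ for its minimal polynomial over $\Q$.
Implied constants may depend on $G$ and on the parameters $A$, $\theta$,
$\varepsilon$, but not on $k$ or $\Gamma$.

By a {\em lattice} we always mean an irreducible arithmetic lattice.
Attached to a lattice $\Gamma$ are a number field $k$, its {\em field of
definition}, and a simply connected absolutely almost simple $k$-group $\bH$.
Let $Z$ be the center of $\bH$ and let $\overline\bH=\bH/Z$. Let $V$ be the
set of archimedean places where $\bH(k_v)$ is not compact. Since $G$ is
linear, it is a quotient of
$$\widetilde G=\prod_{v\in V}\bH(k_v)$$
by a central subgroup. The group $\Ad(\Gamma)$ is an arithmetic subgroup of
$\overline\bH(k)$ (see Proposition 1.2 of \cite{BP}).
The group $\bH$ has absolute rank $r$, has $N$ positive roots, and has dimension
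$$n=2N+r.$$
Let $\beta=\lfloor r/2\rfloor$ if the Dynkin diagram of $\bH$ has a non-trivial
automorphism, and let $\beta=0$ otherwise.

\begin{defn}
We call $G$ {\em absolutely simple} if its complexified Lie algebra is simple.
In that case $n=\dim G$, and all fields of definition are totally real.
\end{defn}

\begin{defn}
Suppose $q$ and $M$ are positive integers. A number field is
{\em $(q,M)$-large} if all its primes have norm at least $q$, and those
which divide $M$ have norm greater than $q^n$.
\end{defn}

\part{Torsion-free subgroups of small index}
\label{upperpart}

\section{Preliminaries}

\begin{thm}
\label{disc}
Suppose $\Gamma$ is a lattice in $G$ with field of definition $k$.
Then $\lambda(k)\ll\lambda(\Gamma)$.
\end{thm}

\begin{proof}
See \S\S3.3 and 4.1 of \cite{Bel}, which build on \cite{BP}.
For type $A_1$ see \S3 of \cite{BGLS}.
\end{proof}

\begin{lem}
\label{extend}
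Suppose $k$ is totally real, and $M\ge2$ and $t\ge2$ are integers. Then $k$ has
a totally real extension $k'$ such that every prime of $k'$ dividing $M$ has
norm at least $2^t$, and
$$\lambda(k')\ll t^4(\log M)\lambda(k).$$
\end{lem}

\begin{proof}
Choose $g\in\Z[x]$ of degree less than $t$, with coefficients in $[0,M)$, so
that $x^t+g$ is irreducible modulo each prime divisor of $M$. Put
$$R=M(2t+2)^t,\qquad f(x)=g(x)+\prod_{j=1}^t(x-jR).$$
At the points $(j+\frac12)R$ with $0\le j\le t$, the product alternates in sign
and has absolute value at least $(R/2)^t$, while
$$|g|<tM((t+1)R)^{t-1}\le(R/2)^t.$$
So $f$ has $t$ roots in the interval $(0,(t+1)R)$. Also $f\equiv x^t+g\pmod M$.
Therefore a root of $f$ generates a totally real field $E$ of degree $t$ in
which each prime divisor of $M$ is inert. The root discriminant of $E$ is at
most $((t+1)R)^{t-1}$, whose logarithm is $\ll t^3\log M$. Take $k'=kE$.
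Its degree is at most $td$, and its root discriminant is at most the product of
those of $k$ and $E$.
\end{proof}

The next lemma is standard.

\begin{lem}
\label{primesum}
Suppose $\Theta<\theta<1$, $k$ is a number field, $w$ is a positive integer, and
$a\in\Gal(k(\zeta_w)/k)\subseteq(\Z/w\Z)^\times$. Then for $x\ge2$,
$$\sum_{\substack{q_v\le x\\ q_v\equiv a\ (\mathrm{mod}\ w)}}
\Bigl(1-\frac{q_v}x\Bigr)\log q_v
=\frac{x}{2[k(\zeta_w):k]}+O\bigl(x^\theta\lambda(k)\log 2w\bigr).$$
\end{lem}

\begin{proof}
Let $\chi$ be a character of $\Gal(k(\zeta_w)/k)$, viewed as a primitive Hecke
character. Its conductor has norm at most $w^d$. The product of the
$L(s,\chi)$ is the zeta function of $k(\zeta_w)$, so none of them vanishes for
$\mathrm{Re}(s)>\Theta$. Proposition 5.7 of \cite{IK} now gives
$$\frac{L'}{L}(s,\chi)\ll\lambda(k)(\log 2w)\log(3+|s|)$$
when $\theta\le\mathrm{Re}(s)\le2$ and $|s-1|\ge1-\theta$. Integrate
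$-\frac{L'}{L}(s,\chi)\frac{x^s}{s(s+1)}$ over $\mathrm{Re}(s)=2$ and move
the line to $\mathrm{Re}(s)=\theta$. We obtain
$$\sum_{q_v^j\le x}\chi(v)^j\Bigl(1-\frac{q_v^j}x\Bigr)\log q_v
=\delta_\chi\frac x2+O\bigl(x^\theta\lambda(k)\log 2w\bigr),$$
where $\delta_\chi$ is $1$ for trivial $\chi$ and $0$ otherwise. The terms with
$j\ge2$ or $v\mid w$ contribute $O(d(\sqrt x+\log 2w)\log x)$. This is
absorbed by the error term, since $\theta>\frac12$. Now use orthogonality of
characters.
\end{proof}

\begin{cor}
We have $1\le\alpha\le1/(1-\Theta)$.
\end{cor}

\begin{proof}
For the upper bound take $w=1$ in Lemma \ref{primesum}. For the lower bound let
$k$ be the maximal real subfield of $\Q(\zeta_p)$, with $p$ prime. Each $q_v$
equals $p$ or is congruent to $\pm1$ modulo $p$. So $q(k)\ge p-1$, while
$\lambda(k)\ll p\log p$.
\end{proof}

\section{Choice of a prime}

\begin{defn}
\label{Sdef}
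If $k$ is a number field, let $S=S(k)$ be the set of primes $\ell$ such that
$[k(\zeta_\ell):k]\le n$. Let $M_S$ be their product, and let
$k_1=k(\zeta_{n!M_S})$. Let $W=W(k)$ be the number of roots of unity in $k_1$
whose order has all its prime factors in $S$. The {\em $S$-part} of a non-zero
integer is its largest positive divisor with all prime factors in $S$.
\end{defn}

The set $S$ is finite and contains every prime $\ell\le n$. If $\GL_n(k)$ has
an element of prime order $\ell$, then $\ell\in S$, since some primitive
$\ell$-th root of unity is an eigenvalue. Note that $n!M_S$ divides $W$, and
$k_1=k(\zeta_W)$.

\begin{lem}
\label{Slem}
Suppose $\varepsilon>0$. Then $2^{\#S}\ll d^\varepsilon$,
$[k_1:k]\ll d^\varepsilon$, and $W\ll d^{1+\varepsilon}$.
\end{lem}

\begin{proof}
Let $h=\#S$. Then $[k_1:k]\le n!\,n^h$, so
$$h!\le\varphi(M_S)\le\varphi(W)\le[k_1:\Q]\le n!\,n^hd.$$
Hence $h$ is bounded when $d$ is, and $h=o(\log d)$ as $d\to\infty$.
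Finally, $W\le2^h\varphi(W)$.
\end{proof}

\begin{prop}
\label{goodprime}
Suppose $\Theta<1$, $\varepsilon>0$, and $k$ has a real place. Then $k$ has a
prime $\p$ such that the $S$-part of $q_\p+1$ is $W$, and
$$q_\p\ll\lambda(k)^{1/(1-\Theta)+\varepsilon}.$$
The residue characteristic of such a prime is not in $S$.
\end{prop}

\begin{proof}
If $\ell\in S$, then $\zeta_\ell\in k_1$ and $\zeta_{\ell W}\notin k_1$, so
$[k_1(\zeta_{\ell W}):k_1]=\ell$. Thus $[k(\zeta_{eW}):k]=e[k_1:k]$ for every
divisor $e$ of $M_S$. Since $k$ has a real place, $-1$ belongs to
$\Gal(k(\zeta_{eW})/k)$. Fix $\theta\in(\Theta,1)$. Apply Lemma \ref{primesum}
with $w=eW$ and $a=-1$, multiply by the M\"obius function of $e$, and sum over
$e$. This shows that the sum of $(1-q_v/x)\log q_v$, over the $v$ for which
$q_v\le x$ and $q_v+1$ has $S$-part $W$, equals
$$\frac{x}{2[k_1:k]}\prod_{\ell\in S}\Bigl(1-\frac1\ell\Bigr)
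+O\bigl(2^{\#S}x^\theta\lambda(k)\log W\bigr).$$
By Lemma \ref{Slem}, the first term is $\gg x\lambda(k)^{-\varepsilon}$ and the
second is $\ll x^\theta\lambda(k)^{1+\varepsilon}$. So the sum is positive for
some $x\ll\lambda(k)^{(1+2\varepsilon)/(1-\theta)}$. As $\theta$ and
$\varepsilon$ are arbitrary, this gives the bound. The last assertion holds
because $q_\p\equiv-1\pmod{M_S}$.
\end{proof}

\section{Upper bounds}

\begin{lem}
\label{local}
Suppose $\Gamma$ is a lattice in $G$ with field of definition $k$, and $\p$ is a
prime of $k$ of norm $q$ whose residue characteristic $p$ is not in $S$.
Let $K$ be the closure of $\Ad(\Gamma)$ in $\overline\bH(k_\p)$. Then for each
of the following conditions, $K$ has an open subgroup $J$ which satisfies it
and whose order (as a profinite group) is prime to $M_S$:
\begin{enumerate}
\item[(i)] $J$ is normal in $K$ and $[K:J]\ll q^n$,
\item[(ii)] $[K:J]\ll q^{N+r}$,
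\item[(iii)] $[K:J]\ll q^NW^\beta$, provided that the $S$-part of $q+1$ is $W$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Bruhat--Tits theory as in \S3 of \cite{Tits}. The group $K$ is compact,
so it fixes a point $x$ of the building of $\overline\bH$ over $k_\p$. The
stabilizer of $x$ normalizes the parahoric subgroup $P$ at $x$ and its
pro-$p$ radical $P^+$. It contains $P$ with index at most $\#Z$, since $P$ is
the kernel of the Kottwitz homomorphism on the stabilizer (see \cite{HR}). We
have $P/P^+=\mathsf M(\F_q)$, where $\mathsf M$ is a connected reductive group
of rank at most $r$ with $N'\le N$ positive roots. For (i), take $J=K\cap P^+$.

Let $\mathsf T\mathsf U$ be a Borel subgroup of $\mathsf M$ over $\F_q$, with
maximal torus $\mathsf T$ and unipotent radical $\mathsf U$. Let $T'$ be the
largest subgroup of $\mathsf T(\F_q)$ of order prime to $M_S$. Let $J$ consist
of the elements of $K\cap P$ whose reduction lies in $T'\mathsf U(\F_q)$. The
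order of $J$ is prime to $M_S$, and the Bruhat decomposition gives
\begin{equation}
\label{indexJ}
[K:J]\ll q^{N'}[\mathsf T(\F_q):T'].
\end{equation}
Since $\#\mathsf T(\F_q)\le(q+1)^r$, this proves (ii).

Now suppose the $S$-part of $q+1$ is $W$. The order of $\mathsf T(\F_q)$ is the
value at $q$ of the characteristic polynomial of Frobenius on the character
group of $\mathsf T$. This polynomial is a product of $\Phi_e$'s with
$\varphi(e)\le r$. We have $\Phi_e(q)\equiv\Phi_e(-1)\pmod W$. For $e\ne2$, the
number $|\Phi_e(-1)|$ is $1$ or a prime $\ell\le r+1$, and then $\ell^2$
divides $W$. So the $S$-part of $\Phi_e(q)$ is at most $r+1$. Therefore
$$[\mathsf T(\F_q):T']\ll W^b,$$
where $b$ is the multiplicity of $-1$ as an eigenvalue of Frobenius.

To bound $b$, choose a maximal $k_\p$-split torus $\mathbf A$ whose apartment
contains $x$. Let $\mathbf L$ be its centralizer, and let $s$ be the absolute
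rank of the derived group $\mathbf L'$. Choose a $k_\p$-torus
$\mathbf T\supseteq\mathbf A$ which becomes a maximal split torus over the maximal
unramified extension. We may take $\mathsf T$ to be the reduction of
$\mathbf T$; the two tori have the same character group. The roots of
$\mathsf M$ are weights of $\mathbf T$ on the Lie algebra of $\overline\bH$.
None of them is trivial on $\mathbf A$, because $\mathbf A$ reduces to a maximal
split torus of the quasi-split group $\mathsf M$. Hence
$2N'\le n-\dim\mathbf L\le n-(r+2s)$, that is,
$$N'\le N-s.$$
The torus $\mathbf T$ is isogenous to the product of a subtorus of $\mathbf L'$
and a subtorus of $\mathbf L/\mathbf L'$. The first has dimension at most $s$.
The rational character space of $\mathbf L/\mathbf L'$ has a basis of fundamental
weights, which the Galois group permutes through diagram automorphisms. So
every Galois element has the eigenvalue $-1$ at most $\beta$ times on this
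space. Thus $b\le s+\beta$. Since $W\le q+1$, the right side of
\eqref{indexJ} is $\ll q^{N-s}W^{s+\beta}\ll q^NW^\beta$.
\end{proof}

\begin{prop}
\label{global}
Under the hypotheses of Lemma \ref{local}:
\begin{enumerate}
\item[(i)] $i^\nm(\Gamma)\ll q^n$,
\item[(ii)] $i(\Gamma)\ll q^{N+r}$, and
\item[(iii)] if the $S$-part of $q+1$ is $W$, then $i(\Gamma)\ll q^NW^\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $J$ from the corresponding part of Lemma \ref{local}. The adjoint
representation embeds $\overline\bH(k)$ in $\GL_n(k)$, and $J$ has no element
whose order is in $S$. So $\Ad(\Gamma)\cap J$ is torsion-free.

It remains to remove the center. Let $\widetilde\Gamma$ be the inverse image of
$\Gamma$ in $\widetilde G$, and let $\Gamma_1\subseteq\widetilde\Gamma$ be the
inverse image of $J$. Let $\widetilde J$ be the inverse image of $J$ in
$\bH(\bar k_\p)$. Its points are defined over one finite extension of $k_\p$,
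since $k_\p$ has finitely many extensions of degree at most $\#Z$. So
$\widetilde J$ is a profinite central extension of $J$ by $Z$. The prime
divisors of $\#Z$ are at most $r+1$, so they lie in $S$. By the
Schur--Zassenhaus theorem, there is a unique continuous homomorphism
$\widetilde J\to Z$ which is the identity on $Z$.

For $v\in V$, the $v$-components of elements of $\widetilde\Gamma$ are algebraic
over $k$. After fixing $k$-embeddings of $\bar k$ in $\bar k_v$ and $\bar k_\p$,
we obtain a homomorphism $\chi_v:\Gamma_1\to\widetilde J\to Z$. On central
elements it is the $v$-th projection. Let $\Gamma_2$ be the intersection of the
kernels of the $\chi_v$. It has index at most $(\#Z)^{\#V}$ in $\Gamma_1$ and
meets the center of $\widetilde G$ trivially. So its image in $\Gamma$ is
isomorphic to a subgroup of $\Ad(\Gamma)\cap J$, and is torsion-free. If $J$ is
normal in $K$, then by uniqueness the $\chi_v$ are invariant under conjugation by
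$\widetilde\Gamma$, and $\Gamma_2$ is normal.
\end{proof}

\begin{thm}
\label{thetathm}
We have
$$\sigma(G)\le\frac N{1-\Theta}+\beta.$$
In particular, GRH implies that $\sigma(G)\le2N+\beta<\dim G$.
\end{thm}

\begin{proof}
We may assume $\Theta<1$. Let $\Gamma$ be a lattice with field of definition
$k$. If $k$ has no real place, then $V$ contains every archimedean place, so $d$
is bounded in terms of $G$. Then the primes in $S$ are bounded, and so is
$i(\Gamma)$, by Proposition \ref{global}ii. If $k$ has a real place, apply
Proposition \ref{global}iii to the prime given by Proposition \ref{goodprime}.
By Lemma \ref{Slem},
$$i(\Gamma)\ll\lambda(k)^{N/(1-\Theta)+\beta+\varepsilon}$$
for every $\varepsilon>0$. Now apply Theorem \ref{disc}.
\end{proof}

\begin{thm}
\label{alphathm}
Suppose $G$ is absolutely simple. Then
$$\sigma(G)\le(N+r)\alpha\qquad\text{and}\qquad\sigma^\nm(G)\le(2N+r)\alpha.$$
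\end{thm}

\begin{proof}
We may assume $\alpha<\infty$. Fix $A>\alpha$, and let $\Gamma$ be a lattice with
field of definition $k$. By Lemma \ref{Slem}, $\log M_S\ll\log(2\lambda(k))$.
Apply Lemma \ref{extend} with $M=M_S$ and
$t=\lceil(A+1)\log_2\lambda(k)\rceil+t_0$, where $t_0$ is a constant. Then
$$q(k')\ll\bigl(t^4\lambda(k)\log(2\lambda(k))\bigr)^A,$$
with an implied constant independent of $t_0$. If $t_0$ is large enough in terms
of $A$ and $G$, it follows that $q(k')<2^t$. So a prime of $k'$ of least norm does
not divide $M_S$. The prime $\p$ of $k$ below it has residue characteristic
outside $S$, and $q_\p\ll\lambda(k)^{A+\varepsilon}$. Apply parts (i) and (ii) of
Proposition \ref{global}, and Theorem \ref{disc}.
\end{proof}

\part{Lattices with no torsion-free subgroups of small index}
\label{lowerpart}

\section{Preliminaries}

From now on $G$ is absolutely simple. Suppose $k$ is totally real, and $\bH$ is a
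simply connected $k$-group which gives $\widetilde G$ at one real place and is
compact at the others. Suppose that for each finite place $v$ we are given a
parahoric subgroup $K_v\subset\bH(k_v)$, and that $K=\prod K_v$ is open in the
group of finite adelic points. Put
$$\Lambda=\bH(k)\cap K,$$
and let $\Gamma$ be the image of $\Lambda$ in $G$. Then $\Gamma$ is a lattice,
and $\Lambda$ is dense in $K$ by strong approximation. The {\em congruence
kernel} is the kernel of the surjection $\widehat\Lambda\to K$, where
$\widehat\Lambda$ is the profinite completion. Since $\bH$ is simply connected,
every compact subgroup of $\bH(k_v)$ lies in a parahoric subgroup.

\begin{thm}[Congruence Subgroup Theorem]
\label{csp}
Suppose $G$ has real rank at least $2$ and is of type $B_r$, $C_r$, $D_r$
(with $r\ge5$), $E_7$, $E_8$, $F_4$, or $G_2$. Then the congruence kernel is
central and has order at most $2$. It is trivial if $\widetilde G$ is not
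simply connected as a topological space.
\end{thm}

\begin{proof}
Centrality, and the projective simplicity of $\bH(k)$, are in Chapter 9 of
\cite{PR}. Given these, the congruence kernel is dual to the metaplectic kernel,
which is computed in \cite{meta}. See Theorems 2 and 3 of \cite{survey}.
\end{proof}

\begin{lem}
\label{volume}
Suppose $K_v$ is hyperspecial for all $v$ outside a finite set $\Sigma$. Then
$$\lambda(\Gamma)\ll\lambda(k)+\sum_{v\in\Sigma}\log q_v.$$
\end{lem}

\begin{proof}
Prasad's formula (Theorem 3.7 of \cite{Prasad}) bounds the covolume by
$C^dD_k^{n/2}\mathfrak D^{C}\prod e_v$, where $C$ depends only on $G$. Here
$\mathfrak D$ is the norm of the relative discriminant of an extension of $k$ of
degree at most $3$ which is unramified outside $\Sigma$. So
$\log\mathfrak D\ll d+\sum_{v\in\Sigma}\log q_v$. The local factors satisfy
$e_v\le q_v^n$ for all $v$, and $e_v\le(1-q_v^{-2})^{-r}$ for $v\notin\Sigma$.
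Finally, $\zeta_k(2)\le\zeta(2)^d$.
\end{proof}

\begin{thm}
\label{weiss}
There is an absolute constant $C$ such that if $k$ is a number field,
$X=3D_kd^d$, and $x\ge X^C$, then each narrow ideal class of $k$ contains at
least $x/(X^C\log x)$ prime ideals of norm at most $x$.
\end{thm}

\begin{proof}
Apply Theorem 3.1 of \cite{TZ}, which makes explicit the work of Weiss
\cite{Weiss}, to the narrow Hilbert class field. Its degree over $k$ is at most
a fixed power of $X$.
\end{proof}

\begin{lem}
\label{quotients}
Suppose $\mathcal G$ is a simply connected semisimple group scheme over $\cO_v$ of
relative dimension at most $n$, and $q_v$ is sufficiently large in terms of $n$.
\begin{enumerate}
\item[(i)] Every proper open normal subgroup of $\mathcal G(\cO_v)$ has index at
least $q_v$. If the fibers of $\mathcal G$ are absolutely almost simple of
dimension $n$, then the index is $\gg q_v^n$.
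\item[(ii)] If $\mathcal G=\Sp_{2m}$ with $m\ge1$, then every proper open subgroup
of $\mathcal G(\cO_v)$ has index greater than $q_v^{2m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\mathcal G$ is quasi-split, and $\mathcal G(\cO_v)$ is generated by
the $\cO_v$-points of the unipotent radicals of two opposite Borel subgroups.
Since $q_v$ is large, their common torus has an $\cO_v$-point $t$ with regular
reduction. The map $u\mapsto[t,u]$ is a bijection on the points of each radical.
So $\mathcal G(\cO_v)$ is perfect. The kernel of reduction is a pro-$p$ group.
Hence every non-trivial finite continuous quotient of $\mathcal G(\cO_v)$ maps
onto a non-abelian simple quotient $Q$ of $\mathcal G(\F_{q_v})$. The order
formulas for these simple groups give (i).

For (ii), a proper open subgroup of index $j$ gives a permutation group of degree
$j$ which maps onto $Q=\PSp_{2m}(\F_{q_v})$. Take a minimal subgroup which still
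maps onto $Q$, and a point which it moves. The stabilizer of this point maps onto
a proper subgroup of $Q$ of index at most $j$. For $q_v>11$ the least such index
is $(q_v^{2m}-1)/(q_v-1)$; see Table 5.2.A of \cite{KL}.
\end{proof}

\begin{lem}
\label{reduce}
Fix a totally real field $k_0$, an integer $M\ge2$, and $s>0$. Suppose that for
every sufficiently large $q$, and every totally real $(q,M)$-large field
$k\supseteq k_0$, there is a lattice $\Gamma$ in $G$ such that
$$i(\Gamma)\gg q^s\qquad\text{and}\qquad
\lambda(\Gamma)\ll\lambda(k)\log(2\lambda(k)).$$
Then $\sigma(G)\ge s\alpha$. The same holds with $i^\nm$ and $\sigma^\nm$ in place
of $i$ and $\sigma$.
\end{lem}

\begin{proof}
Suppose $A>\sigma(G)$. Let $k$ be any totally real field for which $q=q(k)$ is
sufficiently large. Apply Lemma \ref{extend} to $kk_0$ with
$t=\lceil n\log_2q\rceil+1$. We obtain a totally real $(q,M)$-large field
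$k'\supseteq k_0$ with $\lambda(k')\ll(\log q)^4\lambda(k)$. The hypothesis,
applied to $k'$, gives
$$q^s\ll\bigl((\log q)^4\lambda(k)\bigr)^{A+\varepsilon}$$
for every $\varepsilon>0$. So $q(k)\ll\lambda(k)^{(A+2\varepsilon)/s}$, and
$\alpha\le A/s$. The proof for normal subgroups is the same.
\end{proof}

\section{Normal subgroups}

\begin{thm}
\label{normalthm}
Suppose $G$ is absolutely simple, has real rank at least $2$, and is not of type
$A$, $D_4$, or $E_6$. Then $\sigma^\nm(G)=\alpha\dim G$.
\end{thm}

\begin{proof}
By Theorem \ref{alphathm}, it suffices to verify the hypothesis of Lemma
\ref{reduce} for $i^\nm$, with $s=n$. We start from Borel's construction of
uniform lattices. By \S3 of \cite{Borel}, there is a simply connected $\Q$-group
$\bH_0$ with $\bH_0(\R)=\widetilde G$ which has a Cartan involution $\tau$ defined
over $\Q$. Let $\mathbf K$ be the simply connected cover of the derived group of
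$(\bH_0^\tau)^0$. It is non-trivial, and $\mathbf K(\R)$ is compact. Choose a
maximal $\Q$-torus $\mathbf T$ of $\mathbf K$. Choose an even integer $M$ such
that $\bH_0$, $\mathbf K$, and $\mathbf T$ extend to reductive group schemes over
$\Z[1/M]$, compatibly with $\tau$ and with the maps between them.

All torsion points of the compact torus $\mathbf T$ are real. So the Galois
extension $\Q(\mathbf T[3])$ is totally real. By Minkowski's lemma, applied to the
cocharacter group modulo $3$, the torus $\mathbf T$ splits over
$\Q(\mathbf T[3],\zeta_3)$. Let
$$k_0=\Q\bigl(\mathbf T[3],\sqrt{3(8M-1)}\bigr).$$
Then $k_0$ is totally real. At each of its places dividing $M$, the number $-3$ is
a square, so $\mathbf T$ splits there. Fix $e\in\mathbf T(k_0)$ of order $3$ which
is not central in $\mathbf K$.

Now suppose $q$ is large and $k\supseteq k_0$ is totally real and $(q,M)$-large.
Note that $q\le2^d$, and that at most $dq^n$ primes of $k$ have norm at most $q^n$.
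Take an element of $k^\times$ which is positive at exactly one real place, and
apply Theorem \ref{weiss} to the narrow class of the ideal it generates. We obtain
a prime ideal $\mathfrak q=(c)$, with $c$ positive at exactly one real place, such
that
$$q_{\mathfrak q}>q^n\qquad\text{and}\qquad
\log q_{\mathfrak q}\ll\lambda(k)\log(2\lambda(k)).$$
Let $\bH$ be the twist of $\bH_0$ by $\tau$ along $k(\sqrt c)/k$. It gives
$\widetilde G$ at the real place where $c>0$, and it is compact at the others. The
map $\mathbf K\to\bH_0$ induces a $k$-homomorphism $\mathbf K\to\bH$. We also write
$e$ for the image of $e$ in $\bH(k)$. It has order $3$ and is not central.

Let $\Sigma$ be the set of places dividing $M\mathfrak q$. Each of them has norm
greater than $q^n$. For every finite $v$, choose a hyperspecial subgroup $K_v'$ of
$\mathbf K(k_v)$ containing $e$. If $v\nmid M$ we take $\mathbf K(\cO_v)$, and if
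$v\mid M$ the choice is possible because $\mathbf T$ splits over $k_v$. For
$v\notin\Sigma$ the twisting is along an \'etale extension of $\cO_v$, so $\bH$
has a reductive model over $\cO_v$ which receives $\mathbf K$. Let
$K_v=\bH(\cO_v)$ for these $v$. For $v\in\Sigma$, let $K_v$ be a parahoric subgroup
containing the image of $K_v'$. Then $e\in\Lambda$, and Lemma \ref{volume} gives
$\lambda(\Gamma)\ll\lambda(k)\log(2\lambda(k))$.

Suppose $\Delta$ is a normal subgroup of $\Lambda$ of index less than $c_0q^n$,
where $c_0\le1$ is a small positive constant. Let $\overline\Delta$ be its closure
in $K$. By Lemma \ref{quotients}i, $\overline\Delta$ contains $K_v$ for
$v\notin\Sigma$, and contains the image of $K_v'$ for $v\in\Sigma$. So
$e\in\overline\Delta$. By Theorem \ref{csp}, the closure $\widehat\Delta$ of
$\Delta$ in $\widehat\Lambda$ contains $ez$ for some central $z$ with $z^2=1$.
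Therefore
$$e=(ez)^4\in\widehat\Delta\cap\Lambda=\Delta.$$
The image of $e$ in $\Gamma$ has order $3$. Thus every normal subgroup of $\Gamma$
of index less than $c_0q^n$ has torsion, and $i^\nm(\Gamma)\gg q^n$.
\end{proof}

\begin{cor}
\label{answer}
Suppose $G$ is as in Theorem \ref{normalthm}. Then
$$\sigma(G)\le\Bigl(\frac12+\frac r{2\dim G}\Bigr)\sigma^\nm(G).$$
If $\alpha<\infty$, as follows from GRH and also from \cite{Liu}, then
$\sigma(G)<\sigma^\nm(G)$, and for every $\delta>\frac12+\frac r{2\dim G}$ there
are lattices $\Gamma$ in $G$ with $i^\nm(\Gamma)$ arbitrarily large and
$i(\Gamma)\le i^\nm(\Gamma)^\delta$.
\end{cor}

\begin{proof}
The inequalities between the exponents follow from Theorems \ref{alphathm} and
\ref{normalthm}, since $\alpha\ge1$. For small $\varepsilon>0$ there is a sequence
of lattices along which $i^\nm(\Gamma)/\lambda(\Gamma)^{n\alpha-\varepsilon}$
tends to infinity, while $i(\Gamma)\ll\lambda(\Gamma)^{(N+r)\alpha+\varepsilon}$.
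\end{proof}

\section{Symplectic groups}

An involution in a symplectic group has {\em type $j$} if its $(-1)$-eigenspace
has rank $2j$. We first bound the subgroups of a finite symplectic group which
avoid the two smallest types.

\begin{prop}
\label{finite}
Suppose $q$ is a power of an odd prime $p$, $m\ge1$, and $H$ is a subgroup of
$\Sp_{2m}(\F_q)$.
\begin{enumerate}
\item[(i)] If $H$ has no involution of type $1$ or $2$, then its index is at least
$q^{m^2}$.
\item[(ii)] If $H$ has no involution of type $2$, then its index is at least
$q^{(m-1)^2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (i) by induction, starting from the trivial case $m=0$. For a non-zero
vector $x$, let $U_x$ be the group of symplectic transformations which fix $x$ and
act trivially on $x^\perp/\F_qx$. Suppose $u\in U_x$ and $\langle x,y\rangle\ne0$.
Then $w=(u-1)y$ lies in $x^\perp$, and the image of $u-1$ lies in the span of $x$
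and $w$. Writing $uw=w+ax$, we have
$$\langle w,y\rangle=\langle uw,uy\rangle=\langle w,y\rangle+a\langle x,y\rangle,$$
so $a=0$. Thus $(u-1)^2=0$ and $u-1$ has rank at most $2$. If moreover $u$ fixes
$y$, then $u$ preserves $x^\perp\cap y^\perp\cong x^\perp/\F_qx$, so $u=1$.

Let $\mathcal D$ be the set of $u\in H$ such that $(u-1)^2=0$ and $u-1$ has rank at
most $2$. Suppose $1+X$ and $1+Y$ are in $\mathcal D$, and let $H_1$ be the group
they generate. For $g\in H_1$, the image of $g-1$ lies in the sum of the images of
$X$ and $Y$. So an involution in $H_1$ would have type $1$ or $2$, and therefore
$H_1$ has odd order. Consider a composition factor of $\bar\F_p^{2m}$ under $H_1$.
The operator $XY+YX$ commutes with $X$ and $Y$, so it is a scalar on this factor.
The algebra generated by $H_1$ on the factor is then spanned by $1$, $X$, $Y$, and
$XY$, so the factor has dimension at most $2$. By Dickson's classification, every
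subgroup of $\SL_2(\bar\F_p)$ of odd order is reducible. Hence all the factors are
one-dimensional, and $H_1$ is a $p$-group.

The set $\mathcal D$ is stable under conjugation by $H$. By the Baer--Suzuki
theorem (Theorem 3.8.2 of \cite{Gor}), it lies in the largest normal $p$-subgroup
of $H$. That subgroup fixes a non-zero vector $y$. Choose $x$ with
$\langle x,y\rangle\ne0$. Every element of $H\cap U_x$ lies in $\mathcal D$, so it
fixes $y$. Thus $H\cap U_x=1$.

It follows that the stabilizer $H_x$ embeds in
$\Sp(x^\perp/\F_qx)\cong\Sp_{2m-2}(\F_q)$, and this embedding preserves the types of
involutions. We have $\#H\le(q^{2m}-1)\#H_x$ and
$$\#\Sp_{2m}(\F_q)=(q^{2m}-1)q^{2m-1}\#\Sp_{2m-2}(\F_q).$$
By induction, the index of $H$ is at least $q^{2m-1}q^{(m-1)^2}=q^{m^2}$.

For (ii), we may assume by (i) that $H$ contains an involution $t$ of type $1$. Let
$\Sp_{2m-2}(\F_q)$ act on the $(+1)$-eigenspace of $t$. Its intersection with $H$
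has no involution of type $2$. It has none of type $1$ either, since the product
of such an involution with $t$ would have type $2$. Apply (i) to this intersection.
\end{proof}

\begin{thm}
\label{spthm}
Suppose $m\ge2$ and $G=\Sp_{2m}(\R)$. Then
$$m^2\alpha\le\sigma(G)\le(m^2+m)\alpha\qquad\text{and}\qquad
\sigma^\nm(G)=(2m^2+m)\alpha.$$
\end{thm}

\begin{proof}
Here $N=m^2$ and $r=m$. By Theorems \ref{alphathm} and \ref{normalthm}, it suffices
to verify the hypothesis of Lemma \ref{reduce} with $k_0=\Q$, $M=2$, and $s=m^2$.

Suppose $q$ is large and $k$ is totally real and $(q,2)$-large. Let $B$ be a
quaternion algebra over $k$ which splits at exactly one real place and at all
finite places not dividing $2$. Let $\mathcal B$ be a maximal order, and let
$$\bH=\{g\in\M_m(B):{}^t\bar gg=1\}.$$
This group is $\Sp_{2m}(\R)$ at the split real place, and is compact at the others.
For $v\nmid2$ let $K_v=\bH(k_v)\cap\M_m(\mathcal B_v)\cong\Sp_{2m}(\cO_v)$. For
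$v\mid2$ let $K_v$ be a parahoric subgroup containing
$\bH(k_v)\cap\M_m(\mathcal B_v)$. Then $\Gamma=\Lambda$, and
$\lambda(\Gamma)\ll\lambda(k)$ by Lemma \ref{volume}. The group $\Gamma$ contains
the involutions
$$e_1=\diag(-1,1,\dots,1),\qquad e_2=\diag(-1,-1,1,\dots,1),$$
which have types $1$ and $2$ at every $v\nmid2$.

Suppose $\Delta\subseteq\Gamma$ has index less than $q^{m^2}$. Let $H$ be its closure
in $K$, and let $H_v=H\cap K_v$. Then $[K_v:H_v]<q^{m^2}$. We claim that for some
$j\in\{1,2\}$, every $H_v$ contains a $K_v$-conjugate of $e_j$.

First suppose $v\mid2$. We show that $H_v$ contains both $e_1$ and $e_2$. Let $Q$ be
the kernel of the action of $K_v$ on $K_v/H_v$. We work in the upper left $2\times2$
block. The order $\mathcal B_v$ contains the ring of integers $\cO'$ of the unramified
quadratic extension of $k_v$. So $K_v$ contains $\SU_2(\cO')\cong\SL_2(\cO_v)$. Since
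$q_v>q^{m^2}$, Lemma \ref{quotients}ii shows that this group lies in $Q$. Hence $Q$
contains $e_2$ and $\rho=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
If $g,h\in\mathcal B_v$ have reduced norm $1$, then $Q$ contains
$$[\diag(g,1),\rho]=\diag(g,g^{-1})\quad\text{and}\quad
[\diag(h,1),\diag(g,g^{-1})]=\diag([h,g],1).$$
The closed group generated by the $[h,g]$ contains $-1$. Indeed, if $B$ splits at $v$
it is $\SL_2(\cO_v)$. Otherwise it consists of all elements of reduced norm $1$ which
are congruent to $1$ modulo the maximal ideal of $\mathcal B_v$ (see \cite{Riehm}).
So $e_1\in Q$.

Next suppose $v\nmid2$. The kernel of reduction on $K_v$ has odd order, so every
involution in the reduction of $H_v$ lifts to an involution of the same type in $H_v$.
An involution in $K_v$ splits $\cO_v^{2m}$ into two orthogonal unimodular symplectic
modules. So two involutions of the same type are conjugate in $K_v$. If every $H_v$
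with $v\nmid2$ contains an involution of type $2$, the claim holds with $j=2$.

Otherwise there is a place $w\nmid2$ such that $H_w$ has no involution of type $2$. By
Proposition \ref{finite}, $H_w$ has an involution of type $1$, and
$[K_w:H_w]\ge q^{(m-1)^2}$. Let $v\nmid2$ be another place, and let $H_v'$ be the
projection of $H\cap(K_w\times K_v)$ to $K_v$. Then
$$[K_v:H_v']\,[K_w:H_w]=[K_w\times K_v:H\cap(K_w\times K_v)]<q^{m^2}.$$
So $[K_v:H_v']<q^{2m-1}$, and $H_v'=K_v$ by Lemma \ref{quotients}ii. Since $H_v'$
normalizes $H_v$, the group $H_v$ is normal in $K_v$. Its index is less than $q^{m^2}$,
so $H_v=K_v$ by Lemma \ref{quotients}i. The claim now holds with $j=1$.

As $H$ is closed, the claim shows that it contains a $K$-conjugate of $e_j$. That is,
$e_j$ has a fixed point on $K/H$. The group $\Sp_{2m}(\R)$ is not simply connected, so
Theorem \ref{csp} gives $K/H=\Gamma/\Delta$. Therefore $\Delta$ contains a
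$\Gamma$-conjugate of $e_j$. This proves that $i(\Gamma)\ge q^{m^2}$.
\end{proof}

For example, take $G=\Sp_6(\R)$, which has dimension $21$. Without any hypothesis,
$\sigma(G)\ge9$ and $\sigma^\nm(G)\ge21$. Under GRH, Theorem \ref{thetathm} gives
$\sigma(G)\le18$, whereas the exponent in \cite{GS} is $42$.

\begin{rems}
By Theorem \ref{normalthm}, the bound $\sigma^\nm(G)\le2\dim G$ of \cite{GS}, for any
one group $G$ covered by that theorem, is equivalent to the bound
$q(k)\ll\lambda(k)^{2+\varepsilon}$ for all totally real fields $k$. So it cannot be
proved or improved without doing the same for the least prime ideal.

The restrictions on the type and real rank in Theorem \ref{normalthm} are there so
that Theorem \ref{csp} applies. For every absolutely simple $G$ not locally isomorphic
to $\SL_2(\R)$, the proof gives the same lower bound for the torsion-free normal
congruence subgroups of the groups $\Lambda$ constructed in it.

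The gap between $m^2$ and $m^2+m$ in Theorem \ref{spthm} comes from the torus in
\eqref{indexJ}. For symplectic groups $\beta=0$, so Proposition \ref{global}iii gives
$i(\Gamma)\ll q_\p^{m^2}$ for every prime $\p$ satisfying its congruence condition. We do
not know that such primes can be found with norm $\ll\lambda(k)^{\alpha+\varepsilon}$.
If they can, then $\sigma(\Sp_{2m}(\R))=m^2\alpha$.
\end{rems}

\end{document}
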